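\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmm}{\mathbf{m}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the Laurent series expansions]
{A short proof of the Laurent series expansions of Euler-Zagier multiple
zeta-functions at integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumoto, Onozuka and Wakabayashi proved that the Laurent coefficients of the
Euler-Zagier multiple zeta-function at a positive integer point are determined by
multiple Stieltjes constants and by derivatives at positive integer points of the
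domain of convergence. We deduce this theorem from two elementary identities: a
comparison of one sum with an integral, and a finite telescoping sum. The proof needs
neither contour integration nor asymptotic expansions, and it replaces the original
recursive algorithm by a closed formula. We also derive their results on restricted
expansions and on the remaining integer points.
\end{abstract}

\maketitle

\section{Introduction and the statement of results}\label{sec1}

For $\bs=(s_1,\ldots,s_r)\in\C^r$, let
\begin{equation}\label{def}
\zeta_r(\bs)=\sum_{0<n_1<\cdots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}
\end{equation}
be the Euler-Zagier $r$-ple zeta-function, and put $\zeta_0=1$. The series converges
absolutely and locally uniformly in
\[
\mathcal{D}_r=\{\bs\in\C^r\mid \Re(s_a+\cdots+s_r)>r-a+1\ \ (1\le a\le r)\}
\]
(see \cite{Mat02}), and its sum extends to a meromorphic function on $\C^r$ (Akiyama,
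Egami and Tanigawa \cite{AET}, Zhao \cite{Zha}). Several polar hyperplanes may meet at
an integer point outside $\mathcal{D}_r$. Early work, such as \cite{AET} and
\cite{Ono}, dealt with limit values at non-positive integer points. Complete expansions
at all integer points were then found by Matsumoto, Onozuka and Wakabayashi \cite{MOW}.
The purpose of this paper is to reach their results by a shorter route.

The model is the expansion $\zeta(s)=(s-1)^{-1}+\sum_{n\ge0}\gamma_n(s-1)^n$ of the
Riemann zeta-function $\zeta=\zeta_1$. In $r$ variables, put
\[
L_a=s_a+\cdots+s_r-(r-a+1)\qquad(1\le a\le r)
\]
and
\begin{equation}\label{defG}
G_r(\bs)=L_2\cdots L_r\,\zeta_r(\bs)-\frac{1}{L_1}.
\end{equation}
Empty products are $1$, and we set $L_{r+1}=G_0=0$. We will prove in Lemma \ref{lemG}
that $G_r$ is holomorphic at $(1,\ldots,1)$. The multiple Stieltjes constants of
\cite{MOW} are its Taylor coefficients:
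\begin{equation}\label{gamma}
G_r(\bs)=\sum_{n_1,\ldots,n_r\ge0}\gamma_{(n_1,\ldots,n_r)}
(s_1-1)^{n_1}\cdots(s_r-1)^{n_r}.
\end{equation}

As in \cite{MOW}, a Laurent series at $\bmm=(m_1,\ldots,m_r)\in\Z^r$ means a Taylor
series at $\bmm$ divided by a product of linear factors. Its coefficients are those of
the numerator. We write $f^{(l_1,\ldots,l_k)}$ for the partial derivatives of $f$.

For $1\le j\le h$, let $\Phi(j,h)$ be the finite set of all surjections
$\varphi:\{1,\ldots,h\}\to\{1,\ldots,k\}$, with $k$ arbitrary, such that
\[
\varphi(1)<\cdots<\varphi(j)\ge\varphi(j+1)\ge\cdots\ge\varphi(h).
\]
Necessarily $k=\varphi(j)$. Let $\bs^\varphi$ be the $k$-tuple whose $b$-th entry is
$\sum_{\varphi(a)=b}s_a$. The following is the first main theorem of \cite{MOW},
supplemented by a closed formula.

\begin{theorem}\label{thm1}
Let $\bmm\in(\Z_{\ge1})^r$. Let $j$ be the largest index with $m_j>1$, and let $j=0$ if
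there is none. Then $L_{j+1}\cdots L_r\,\zeta_r(\bs)$ is holomorphic at $\bmm$. It
equals $1+L_1G_r(\bs)$ if $j=0$, and
\begin{equation}\label{closed}
\sum_{h=j}^{r}(-1)^{h-j}L_{j+1}\cdots L_h
\bigl(1+L_{h+1}G_{r-h}(s_{h+1},\ldots,s_r)\bigr)
\sum_{\varphi\in\Phi(j,h)}\zeta_{\varphi(j)}(\bs^\varphi)
\end{equation}
if $j\ge1$. Each of its Taylor coefficients at $\bmm$ is an explicit finite rational
linear combination of $1$, of the numbers
\begin{equation}\label{constants}
\gamma_{(n_1,\ldots,n_k)},\qquad \zeta_k^{(l_1,\ldots,l_k)}(\mathbf{q})
\qquad\bigl(1\le k\le r,\ \ \mathbf{q}\in\mathcal{D}_k\cap(\Z_{\ge1})^k\bigr),
\end{equation}
and of products of one number of the first kind with one of the second kind.
\end{theorem}

Three comments place this theorem and its proof in context.

(i) The statement contains \cite[Theorem 1.3]{MOW}, together with the description of
the denominator given after that theorem. The proof in \cite{MOW} starts from a
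recursion obtained by shifting a Mellin-Barnes integral. It determines where the
remainder integral is holomorphic, and decomposes $\zeta_r$ near $(1,\ldots,1)$ into
$r$ terms. It then applies the general harmonic product formula in a double induction,
on $r$ and on $j$. In the proof below, the only estimate is a comparison with
$\sum n^{-3/2}$, and one telescoping sum takes the place of the double induction.

(ii) Saha \cite{Sah} obtained expansions at all integer points by another method, which
Mehta and Saha \cite{MS} have extended to multiple polylogarithms. That method uses
asymptotic expansions of truncated multiple sums, translation formulas with infinitely
many terms, and a passage to the limit in Taylor coefficients. It describes the
coefficients as regularized sums, which depend on the point of expansion and are not
the list \eqref{constants}. None of these tools is needed here.

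(iii) Both of our identities have antecedents. Formula \eqref{key1} is the lowest-order
case of the Euler-Maclaurin method of \cite{AET}. Its left-hand side, multiplied by
$s_r-1$, also occurs in \cite[Section 3]{Sah}, and the passage from $r$ to $r-1$
variables in Lemma \ref{lemG} is common to \cite{MOW} and \cite{Sah}. Formula
\eqref{key2} is the complex-variable form of an identity in the harmonic algebra, which
Kaneko and Yamamoto \cite[Lemma 5.2, $(A_*)$]{KY} proved by the same telescoping. See
\cite{MN} and \cite[Section 5]{Sah} for related identities. Our contribution is the
observation that these two identities suffice, if the second is applied at the last
coordinate of $\bmm$ exceeding $1$.
\medskip

We prove the two identities in Section \ref{sec2} and Theorem \ref{thm1} in Section
\ref{sec3}. In Section \ref{sec4} we deduce the theorem of \cite{MOW} on restricted
expansions.

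Section \ref{sec5} treats the remaining integer points. For $\bmm\in\Z^r$ we use the
denominator
\[
Q_{\bmm}(\bs)=\prod_{\substack{1\le a\le r\\ m_a+\cdots+m_r\le r-a+1}}
\bigl((s_a-m_a)+\cdots+(s_r-m_r)\bigr).
\]
For $\bmm\in(\Z_{\ge1})^r$ this is the product $L_{j+1}\cdots L_r$ of Theorem
\ref{thm1}. Put
\begin{align*}
M_r(\bmm)&=\max_{1\le a\le r}\{r-a-(m_a+\cdots+m_r)\},\\
F_z(s_1,\ldots,s_l)&=\frac{\Gamma(s_l+z)}{\Gamma(s_l)}\,
\zeta_{l-1}(s_1,\ldots,s_{l-2},s_{l-1}+s_l+z)\qquad(l\ge2).
\end{align*}
The second main theorem of that paper, \cite[Theorem 1.4]{MOW}, takes the following
form.

\begin{theorem}\label{thm2}
Let $\bmm\in\Z^r$ and $0<\eta<1$. Then $Q_{\bmm}\zeta_r$ is holomorphic at $\bmm$. Each
of its Taylor coefficients is an explicitly computable finite rational linear
combination of the coefficients in Theorem \ref{thm1} {\rm(}in at most $r$
variables{\rm)}, the numbers $\zeta^{(n)}(m)$ with $m\in\Z_{\le0}$ and $n\ge0$, and the
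integrals
\begin{equation}\label{integrals}
\frac{1}{2\pi i}\int_{\Re z=M_l(\mathbf{k})+1-\eta}
F_z^{(n_1,\ldots,n_l)}(\mathbf{k})\,\Gamma(-z)\zeta(-z)\,dz
\end{equation}
with $2\le l\le r$, $\mathbf{k}\in\Z^l\setminus(\Z_{\ge1})^l$ and
$n_1,\ldots,n_l\ge0$.
\end{theorem}

Here Mellin-Barnes integrals are part of the statement. The reduction of Theorem
\ref{thm2} to Theorem \ref{thm1} follows \cite{MOW}, and we claim no new method for
that step; the simplification lies in Theorem \ref{thm1}. We give the reduction in
full, including the integral formula that is quoted in \cite{MOW}.

\section{Preliminaries}\label{sec2}

In this section $\Re s_a>1$ for every $a$, so that all series converge absolutely and
may be rearranged.

Let $r\ge2$, and put $\bs'=(s_1,\ldots,s_{r-2},s_{r-1}+s_r-1)$. If the sum over $n_r$
in \eqref{def} is replaced by
$\int_{n_{r-1}}^\infty t^{-s_r}dt=n_{r-1}^{1-s_r}/(s_r-1)$, the result is
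$\zeta_{r-1}(\bs')/(s_r-1)$. Subtracting, we obtain the first identity:
\begin{align}\label{key1}
&\zeta_r(\bs)-\frac{\zeta_{r-1}(\bs')}{s_r-1}\\
&\qquad=\sum_{0<n_1<\cdots<n_r}n_1^{-s_1}\cdots n_{r-1}^{-s_{r-1}}
\int_{n_r-1}^{n_r}(n_r^{-s_r}-t^{-s_r})\,dt.\notag
\end{align}

The second identity states that, for $1\le j\le r$,
\begin{equation}\label{key2}
\zeta_r(\bs)=\sum_{h=j}^{r}(-1)^{h-j}\zeta_{r-h}(s_{h+1},\ldots,s_r)
\sum_{\varphi\in\Phi(j,h)}\zeta_{\varphi(j)}(\bs^\varphi).
\end{equation}
To prove it, consider for $j\le h\le r$ the following sums over positive integers:
\begin{align*}
P_h&=\sum_{n_1<\cdots<n_j\ge\cdots\ge n_h}n_1^{-s_1}\cdots n_h^{-s_h},\\
S_h&=\sum_{n_1<\cdots<n_j\ge\cdots\ge n_h<\cdots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}.
\end{align*}
Thus $S_j=\zeta_r(\bs)$ and $S_r=P_r$. For $h<r$, separating the cases $n_h<n_{h+1}$
and $n_h\ge n_{h+1}$ gives
\[
P_h\,\zeta_{r-h}(s_{h+1},\ldots,s_r)=S_h+S_{h+1}.
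\]
With $S_{r+1}=0$ this holds for $h=r$ as well. The alternating sum of the right-hand
sides is $S_j$. Finally, any tuple $(n_1,\ldots,n_h)$ can be written uniquely as
$n_a=N_{\varphi(a)}$ with $N_1<\cdots<N_k$ and $\varphi$ surjective, and it occurs in
$P_h$ exactly when $\varphi\in\Phi(j,h)$. Hence
$P_h=\sum_{\varphi\in\Phi(j,h)}\zeta_{\varphi(j)}(\bs^\varphi)$, and \eqref{key2}
follows. By the identity theorem, \eqref{key2} is an equality of meromorphic functions
on $\C^r$.

\section{The expansion at positive integer points}\label{sec3}

We begin with the point $(1,\ldots,1)$.

\begin{lemma}\label{lemG}
For every $r\ge1$, the function $G_r$ is holomorphic at $(1,\ldots,1)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemG}]
The case $G_1(s)=\zeta(s)-1/(s-1)$ is classical. Let $r\ge2$, and denote the series on
the right of \eqref{key1} by $R_r(\bs)$. Put $\delta=1/(2r)$. In the polydisc
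$|s_a-1|<\delta$ $(1\le a\le r)$ we have, for $n\ge2$,
\[
\left|\int_{n-1}^{n}(n^{-s_r}-t^{-s_r})\,dt\right|\le 2(n-1)^{\delta-2},
\qquad
\sum_{0<\nu<n}|\nu^{-s_a}|\le\frac{(n-1)^{\delta}}{\delta}.
\]
So the absolute values of the terms of $R_r$ with $n_r=n$ add up to at most
$2\delta^{1-r}(n-1)^{-3/2}$. Hence $R_r$ is holomorphic in the polydisc, and
\eqref{key1} holds there by the identity theorem.

The forms $L_1,\ldots,L_{r-1}$ attached to the $(r-1)$-tuple $\bs'$ are the same as
those attached to $\bs$, and $L_r=s_r-1$. Multiplying \eqref{key1} by $L_2\cdots L_r$
therefore gives
\[
G_r(\bs)=G_{r-1}(\bs')+L_2\cdots L_r\,R_r(\bs),
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The definition \eqref{defG}, applied to $(s_{h+1},\ldots,s_r)$, says that
\begin{equation}\label{tail}
L_{h+1}\cdots L_r\,\zeta_{r-h}(s_{h+1},\ldots,s_r)
=1+L_{h+1}G_{r-h}(s_{h+1},\ldots,s_r).
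\end{equation}
For $h\ge j$ we have $m_{h+1}=\cdots=m_r=1$. So \eqref{tail} is holomorphic at $\bmm$
by Lemma \ref{lemG}, and its Taylor series is given by \eqref{gamma}. Taking $h=0$
settles the case $j=0$.

Let $j\ge1$. Multiplying \eqref{key2} by $L_{j+1}\cdots L_r$ and using \eqref{tail}, we
obtain \eqref{closed}. Let $\varphi\in\Phi(j,h)$ and $k=\varphi(j)$. The entries of
$\bmm^\varphi$ are positive integers, and the last one is at least $m_j\ge2$. Therefore
$\bmm^\varphi\in\mathcal{D}_k\cap(\Z_{\ge1})^k$, and near $\bmm$ we have
\begin{equation}\label{taylor}
\zeta_k(\bs^\varphi)=\sum_{l_1,\ldots,l_k\ge0}
\frac{\zeta_k^{(l_1,\ldots,l_k)}(\bmm^\varphi)}{l_1!\cdots l_k!}
\prod_{b=1}^{k}\Bigl(\sum_{\varphi(a)=b}(s_a-m_a)\Bigr)^{l_b}.
\end{equation}
Also $L_a=(s_a-m_a)+\cdots+(s_r-m_r)$ for $a>j$. Thus every factor in \eqref{closed} is
holomorphic at $\bmm$. Inserting \eqref{gamma} and \eqref{taylor} and multiplying out,
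we obtain the coefficients in the asserted form.
\end{proof}

\begin{example}
For $\bmm=(2,1,1)$ we have $j=1$, and \eqref{closed} divided by $L_2L_3$ reads
\begin{align*}
\zeta_3(s_1,s_2,s_3)
&=\frac{\zeta(s_1)}{s_3-1}\left(\frac{1}{s_2+s_3-2}+G_2(s_2,s_3)\right)\\
&\quad-\bigl(\zeta_2(s_2,s_1)+\zeta(s_1+s_2)\bigr)
\left(\frac{1}{s_3-1}+G_1(s_3)\right)\\
&\quad+\zeta_3(s_3,s_2,s_1)+\zeta_2(s_2+s_3,s_1)\\
&\quad+\zeta_2(s_3,s_1+s_2)+\zeta(s_1+s_2+s_3).
\end{align*}
Every zeta-function on the right converges absolutely near $\bmm$. The polar terms
agree with those computed step by step in \cite[Section 3]{MOW}.
\end{example}

\section{The expansion at positive integer points with restricted
variables}\label{sec4}

In \cite[Theorem 4.2]{MOW} it is shown that the ordinary constants $\gamma_n$ can
replace the multiple ones when all variables $s_a$ with $m_a=1$ are set equal. By
\eqref{key2}, it is enough to identify those with $a>j$.

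\begin{corollary}\label{cor}
Let $\bmm$ and $j$ be as in Theorem \ref{thm1}. The Taylor coefficients of
$(s-1)^{r-j}\zeta_r(s_1,\ldots,s_j,s,\ldots,s)$ at $(m_1,\ldots,m_j,1)$ are explicit
rational polynomials in the $\gamma_n$ and the derivatives
$\zeta_k^{(l_1,\ldots,l_k)}(\mathbf{q})$ of \eqref{constants}.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{key2} and \eqref{taylor}, it suffices to treat $(s-1)^d\zeta_d(s,\ldots,s)$
at $s=1$. For $\Re s>1$ and $|T|<1$,
\[
\sum_{d\ge0}\zeta_d(s,\ldots,s)T^d=\prod_{n\ge1}(1+Tn^{-s})
=\exp\Bigl(\sum_{p\ge1}\frac{(-1)^{p-1}}{p}\zeta(ps)T^p\Bigr).
\]
This form of Newton's identities expresses $\zeta_d(s,\ldots,s)$ as a rational
polynomial in $\zeta(s),\zeta(2s),\ldots,\zeta(ds)$, of degree $d$ in $\zeta(s)$. The
expansions of these functions at $s=1$ involve only $\gamma_n$ and $\zeta^{(l)}(p)$
with $p\ge2$.
\end{proof}

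Setting $s_a=s$ also for those $a\le j$ with $m_a=1$ replaces the coefficients by
finite sums of them. This gives the result of \cite{MOW}.

\section{The expansion at the remaining integer points}\label{sec5}

Let $r\ge2$. For $c\in\mathbb{R}\setminus\Z$, put
\begin{align*}
U_c&=\{\bs\in\C^r\mid\Re(s_a+\cdots+s_r)+c>r-a\ \ (1\le a\le r)\},\\
J_c(\bs)&=\frac{1}{2\pi i}\int_{\Re z=c}F_z(\bs)\Gamma(-z)\zeta(-z)\,dz.
\end{align*}
Write $\bs[z]=(s_1,\ldots,s_{r-2},s_{r-1}+s_r+z)$, and let
\[
b_{-1}(s)=\frac{1}{s-1},\qquad b_k(s)=\binom{-s}{k}\zeta(-k)\quad(k\ge0).
\]
The next formula is due to Matsumoto \cite{Mat03}. We allow $c$ to be negative, because
$M_r(\bmm)$ can be: for instance $M_2(0,5)=-4$.

\begin{lemma}\label{lemMB}
The function $J_c$ is holomorphic in $U_c$ and may be differentiated under the integral
sign. In $U_c$ we have
\begin{equation}\label{MB}
\zeta_r(\bs)=\sum_{-1\le k<c}b_k(s_r)\,\zeta_{r-1}(\bs[k])+J_c(\bs).
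\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemMB}]
Let $\bs$ lie in a compact subset of $U_c$, and let $z$ lie in a strip
$c\le\Re z\le C$. Then $\Re(s_r+z)>0$ and $\bs[z]\in\mathcal{D}_{r-1}$, so $F_z(\bs)$
is holomorphic and $\zeta_{r-1}(\bs[z])$ is bounded. By Stirling's formula and the
polynomial growth of $\zeta$ in vertical strips, the integrand is uniformly
$O(e^{-|\Im z|})$ for $|\Im z|\ge1$. This proves the first assertion.

Choose a non-integer $c_0<\min\{c,-1\}$, and let
$\bs\in U_{c_0}\subset U_c\cap\mathcal{D}_r$. The classical Mellin-Barnes formula
\cite[\S14.51]{WW} states that
\[
(x+y)^{-s}=\frac{1}{2\pi i}\int_{\Re z=c_0}
\frac{\Gamma(s+z)\Gamma(-z)}{\Gamma(s)}\,x^{-s-z}y^{z}\,dz
\]
for $x,y>0$ and $-\Re s<c_0<0$. Apply it to $n_r^{-s_r}$ in \eqref{def}, with
$x=n_{r-1}$ and $y=n_r-n_{r-1}$. Absolute convergence lets us sum under the integral
sign, and we get $\zeta_r(\bs)=J_{c_0}(\bs)$.

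Now move the line to $\Re z=c$, as the above bound (with $c_0$ in place of $c$)
permits. We cross only the pole of $\zeta(-z)$ at $z=-1$ and the poles of $\Gamma(-z)$
at $z=0,1,\ldots$, so far as they lie to the left of $c$. The residue at $z=k$ is
$-b_k(s_r)\zeta_{r-1}(\bs[k])$. This proves \eqref{MB} in $U_{c_0}$, and hence in the
convex domain $U_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\bmm\in(\Z_{\ge1})^r$ this is Theorem \ref{thm1}. For $r=1$ and $m_1\le0$ it
follows from the Taylor expansion of $\zeta$. So let $r\ge2$ and
$\bmm\notin(\Z_{\ge1})^r$, and assume the theorem for $r-1$ variables.

Take $c=M_r(\bmm)+1-\eta$, so that $\bmm\in U_c$, and multiply \eqref{MB} by the
polynomial $Q_{\bmm}$. The Taylor coefficients of $J_c$ at $\bmm$ are the integrals
\eqref{integrals} with $l=r$ and $\mathbf{k}=\bmm$, divided by $n_1!\cdots n_r!$. The
term of index $k$ becomes
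\begin{equation}\label{term}
\frac{b_k(s_r)\,Q_{\bmm}(\bs)}{Q_{\bmm[k]}(\bs[k])}\cdot
\bigl(Q_{\bmm[k]}\zeta_{r-1}\bigr)(\bs[k]).
\end{equation}
For $a\le r-1$, the form $(s_a-m_a)+\cdots+(s_r-m_r)$ occurs in $Q_{\bmm[k]}(\bs[k])$
exactly when $m_a+\cdots+m_r+k\le r-a$. Since $k\ge-1$, it then occurs in
$Q_{\bmm}(\bs)$ as well. Moreover, if $m_r=1$, then $Q_{\bmm}(\bs)$ has the further
factor $s_r-1$, which cancels the pole of $b_{-1}(s_r)$. Hence the first factor of
\eqref{term} is a rational function over $\mathbb{Q}$, holomorphic at $\bmm$, and its
Taylor coefficients are rational.

The second factor is holomorphic at $\bmm$ by the induction hypothesis. Its Taylor
series comes from that of $Q_{\bmm[k]}\zeta_{r-1}$ at $\bmm[k]$ by substituting
$(s_{r-1}-m_{r-1})+(s_r-m_r)$ for the last local variable. So its coefficients have the
required form, and the proof is complete.
\end{proof}

\begin{remark}
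Some factors of $Q_{\bmm}$ may be superfluous, but the conclusion does not depend on
this choice of denominator. Let $Q$ be any product of nonzero rational linear forms in
the $s_a-m_a$ such that $Q\zeta_r$ is holomorphic at $\bmm$. Each homogeneous part of
the Taylor series of $Q\zeta_r$ is obtained from one of $Q_{\bmm}\zeta_r$ by
multiplying by $Q$ and dividing exactly by $Q_{\bmm}$. The new coefficients are
therefore finite rational linear combinations of the old ones.
\end{remark}

\end{document}
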